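\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssp}{\operatorname{ssp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\title[Path separation with $n+o(n)$ paths]
{Almost separating graph edges with $n+o(n)$ paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of paths in a graph is strongly separating if, for every ordered
pair of distinct edges, some path contains the first and misses the second.
It is open whether $n+o(n)$ paths suffice for every connected $n$-vertex
graph. We prove an approximate form of this statement for all graphs:
$(1+\varepsilon)n$ paths separate each edge from all but
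$O(\varepsilon^{-2}\log n)$ others. We deduce the exact form for all
$2$-connected graphs of maximum degree $2^{o(\sqrt{\log n})}$. The
coefficient $1$ is optimal in both results.
\end{abstract}

\maketitle

\section{Introduction}

The study of separating systems began with R\'enyi~\cite{Renyi}. In the
version considered here, the objects to be told apart are the edges of a
graph and the sets available are its paths. One may think of a network with
a single broken link. Signals are sent along paths chosen in advance, and
the link has to be recognized from the set of signals that are lost.

A family of paths in a simple graph $G$ \emph{separates} an edge $e$ from an
edge $f$ if one of its members contains $e$ but not $f$. It is
\emph{strongly separating} if it separates every edge from every other edge.
We write $\ssp(G)$ for the least size of such a family. Throughout, $n$ is
the number of vertices of $G$, and $\log$ has base $2$.

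Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN}
conjectured a linear bound for the weak version of the problem, in which
each pair of edges has to be separated in only one direction. Balogh, Csaba,
Martin, and Pluh\'ar~\cite{BCMP} conjectured that $\ssp(G)=O(n)$. After
Letzter~\cite{Letzter} had reached $O(n\log^*n)$, Bonamy, Botler, Dross,
Naia, and Skokan~\cite{BBDNS} proved $\ssp(G)\leq19n$. Liu, Xu, and
Yang~\cite{LXY} lowered the coefficient to $10$, and Cranston, Noyman, and
Yu~\cite{CNY} lowered it to $7.75$.

The question behind these improvements is whether the true coefficient is
essentially $1$. This was suggested in~\cite{FKKLN} for weak separation, and
by Fernandes, Mota, and Sanhueza-Matamala~\cite{FMS} for strong separation.
The latter authors verified it for complete graphs and for robustly
connected dense regular graphs, and Kontogeorgiou and Stein~\cite{KS} showed
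that $\ssp(K_n)\leq n+9$. Among sparse graphs, Fernandes, Hoppen,
Kontogeorgiou, Mota, and Peng~\cite{FHKMP} proved that $n$ paths suffice for
$2$-degenerate graphs and for connected cubic graphs other than $K_4$. For
$k$-degenerate graphs their theorem gives $\lceil k/2\rceil n$,
see~\cite{CNY}.

Since $\ssp(K_4)=5$, the bound $n+o(n)$ fails for disjoint unions of copies
of $K_4$. One must therefore either ask for slightly less than strong
separation or assume some connectivity. As noted in~\cite{LXY}, the bound
might hold for every connected graph. We obtain the coefficient $1$ in both
directions.

Say that a family of paths \emph{separates $G$ up to $\ell$} if $E(G)$ can
be partitioned into \emph{classes} of at most $\ell$ edges so that every
edge is separated from every edge outside its class. The case $\ell=1$ is
strong separation. In general, such a family narrows the broken link down to
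at most $\ell$ candidates. Our first result holds for every graph.

\begin{theorem}\label{thm:almost}
There is an absolute constant $C$ with the following property. Let
$0<\varepsilon\leq1$ and $d\geq2$. Every $n$-vertex graph of average degree
at most $d$ is separated up to $C\varepsilon^{-2}\log d$ by a family of at
most $(1+\varepsilon)n$ paths.
\end{theorem}

For example, $n+n/\log n$ paths separate any graph up to $O(\log^3n)$. The
number of paths is asymptotically optimal, because $n$ paths are needed to
separate $K_n$ even up to $(n-1)/2$; see Remark~\ref{rem:lower}. Our second
result removes the remaining ambiguity in $2$-connected graphs whose degrees
are not too large.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that every $2$-connected $n$-vertex
graph $G$ with average degree $d$ and maximum degree $\Delta$ satisfies
\begin{equation}\label{eq:exact}
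 \ssp(G)\leq n+C\left(\frac{\log d\,\log\Delta}{\log n}\right)^{1/4}n.
\end{equation}
\end{theorem}

Thus $\ssp(G)\leq n+o(n)$ for all $2$-connected graphs with
$\Delta=2^{o(\sqrt{\log n})}$, and for all $2$-connected graphs with $O(n)$
edges and $\Delta=n^{o(1)}$. Cycles show that the coefficient $1$ cannot be
lowered. As far as we know, the conclusion is new already for $\Delta=4$. We
do not settle the question for all connected graphs, and we do not improve
the universal coefficient for exact separation. Remark~\ref{rem:open}
relates these two problems.

Our approach comes from path double covers. Proving a conjecture of
Bondy~\cite{Bondy}, Li~\cite{Li} showed that every graph has $n$ paths that
cover each edge exactly twice. Such a cover is strongly separating precisely
when no two of its paths share two edges. For $K_n$ this is the condition
defining an orthogonal double cover, see~\cite{FMS}. Li's theorem gives no
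bound on the intersections, and our main task is to control them.

The proof has two stages. In the first, we build a double cover one edge at
a time, using the rotation argument of Lov\'asz~\cite{Lovasz} that also
underlies Li's theorem. The new observation is that, among all the steps
available at a given moment, at most eight enlarge the intersection of two
given paths. A small supply of extra path ends, travelling around a spanning
tree, keeps many steps available until few vertices are unfinished. A greedy
choice then keeps the intersections small, which gives
Theorem~\ref{thm:almost}. In the second stage, we arrange at no cost that
every edge needed for $2$-connectivity forms a class by itself. We separate
the remaining pairs with $o(n)$ further paths, each of which deals with many
pairs at once.

\section{Proof of the main results}\label{sec:proof}

Families of paths are indexed, so a path may occur several times. We also
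allow paths with a single vertex. Every member of a family has two
\emph{ends}, one at each endpoint. A one-vertex path has both of its ends at
its vertex. We say that a vertex \emph{carries} the ends located at it.

\subsection{Moving the end of a path}\label{sec:moves}

In this subsection, $G$ is a graph with $m$ edges, and $\cP$ is a family of
paths in $G$ such that every edge lies in at most two members. Some ends are
declared \emph{spare}, and we assume that every vertex carries at least two
ends that are not spare. A \emph{move} is a pair $(\alpha,y)$, where
$\alpha$ is a spare end at a vertex $x$ and $xy$ is an edge lying in at most
one member of $\cP$.

The construction in the next lemma is that of Lov\'asz~\cite{Lovasz} and
Li~\cite{Li}, with a shortcut added in order to obtain~(iii).

\begin{lemma}\label{lem:move}
To every move $(\alpha,y)$, with $\alpha$ at $x$, one can assign a family of
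paths $\cP^{\alpha,y}$ with the same index set as $\cP$ so that the
following hold.
\begin{enumerate}
\item[(i)] The edge $xy$ lies in one more member of $\cP^{\alpha,y}$ than of
$\cP$. Every other edge lies in as many members as before.
\item[(ii)] The vertex $x$ carries one end fewer and $y$ carries one end
more. Every other vertex carries as many ends as before.
\item[(iii)] For any two distinct indices, there are at most eight triples
$(\alpha,y,g)$ such that the edge $g$ is common to the two corresponding
members of $\cP^{\alpha,y}$, but not to those of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y$. For each neighbor $w$ of $y$, assign distinct nonspare ends at $w$
to the at most two members that contain $wy$.

Let $\beta$ be an end located at a neighbor of $y$, and suppose that its
member $P$ contains $y$. Follow $P$ from $\beta$, and let $w$ be the vertex
just before $y$. Define $\pi(\beta)$ to be the end at $w$ assigned to $P$.
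The end $\pi(\beta)$ determines $w$ and $P$, and these determine $\beta$.
Hence $\pi$ is injective. No spare end lies in its image. Consequently,
iterating $\pi$ from a spare end at a neighbor of $y$ gives a sequence of
distinct ends, which stops at an end whose member avoids $y$. The sequences
starting at different spare ends are disjoint.

Take the sequence starting at $\alpha$. If two of its terms are located at
the same vertex, delete the earlier one and all terms between the two.
Repeating this gives a subsequence $\alpha_0,\ldots,\alpha_r$ located at
distinct vertices $w_0=x,w_1,\ldots,w_r$. Let $P_i$ be the member to which
$\alpha_i$ belongs. Then $P_r$ avoids $y$. For $i<r$, the component of
$P_i-y$ containing $w_i$ is a path from $w_i$ to $w_{i+1}$, and it is
attached to $y$ by the edge $w_{i+1}y$.

For every $i<r$, attach this component by $w_iy$ instead. If $P_i=P_j$ with
$i\neq j$, the two components concerned are different, so all these changes
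can be made at once and produce paths. Finally, extend $P_r$ by $w_ry$. Let
$\cP^{\alpha,y}$ be the resulting family. Each of the edges
$w_0y,\ldots,w_ry$ gains exactly one member, and each of $w_1y,\ldots,w_ry$
loses one. The end $\alpha_i$ moves from $w_i$ to $w_{i+1}$ for $i<r$, and
$\alpha_r$ moves to $y$. This proves (i) and~(ii).

For (iii), fix two members and consider such a triple $(\alpha,y,g)$. Since
$g$ gains only one member, it already belonged to one of the two. Moreover,
$g=wy$, where the other member has an end $\beta$ at $w$ that occurs in the
sequence of $(\alpha,y)$. There are four choices for $\beta$. Given $\beta$,
there are at most two choices for $g$, as a path has at most two edges at
$w$. These choices determine $y$. They also determine $\alpha$, because the
sequences for a fixed $y$ are disjoint.
\end{proof}

For distinct indices $i,j$, let $\mu_{ij}$ be the number of edges common to
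the corresponding members. Define
\begin{equation}\label{eq:potential}
 \Phi(\cP)=m+\sum_{\{i,j\}:\,\mu_{ij}>8}2^{\mu_{ij}}.
\end{equation}

\begin{lemma}\label{lem:potential}
Summing over all moves, we have
\[
 \sum_{(\alpha,y)}\max\{0,\Phi(\cP^{\alpha,y})-\Phi(\cP)\}
 \leq2^{19}\Phi(\cP).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}(iii), at most eight moves increase a given
$\mu_{ij}$, and each increases it by at most eight. A pair with $\mu_{ij}=0$
therefore contributes nothing, and any other pair contributes at most
$8\cdot2^{\mu_{ij}+8}$. There are at most $m$ pairs with $\mu_{ij}\geq1$,
since every edge lies in at most two members. Hence the sum is at most
\[
 2^{11}\sum_{\mu_{ij}\geq1}2^{\mu_{ij}}
 \leq2^{11}\Bigl(2^8m+\sum_{\mu_{ij}>8}2^{\mu_{ij}}\Bigr)
 \leq2^{19}\Phi(\cP).\qedhere
\]
\end{proof}

\subsection{An almost separating family}\label{sec:almost}

Two known theorems will take care of small components and of a small set of
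unfinished vertices.

\begin{theorem}[Li \cite{Li}]\label{thm:li}
Every $n$-vertex graph has a family of $n$ paths such that every edge lies
in exactly two members and every vertex carries exactly two ends.
\end{theorem}

\begin{theorem}[Bonamy, Botler, Dross, Naia, and Skokan
\cite{BBDNS}]\label{thm:linear}
Every $n$-vertex graph has a strongly separating family of at most $19n$
paths.
\end{theorem}

We may assume that the family in Theorem~\ref{thm:linear} covers all edges.
This is automatic if there are at least two edges, and trivial to arrange
otherwise.

An \emph{$\ell$-system} of $G$ is a family that separates $G$ up to $\ell$,
together with its classes, such that every edge lies in at least two members
and every vertex carries at least two ends. The last two conditions will be
needed in Section~\ref{sec:pinned}. Theorem~\ref{thm:almost} follows from
the next lemma by taking $t=\lceil80/\varepsilon\rceil$.

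\begin{lemma}\label{lem:system}
There is an absolute constant $C_0\geq8$ with the following property. Let
$t\geq2$ be an integer, let $d\geq2$, and put $\ell=C_0t^2\log d$. Every
$n$-vertex graph $G$ of average degree at most $d$ has an $\ell$-system with
at most $n+80n/t$ members.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:li} to each component with fewer than $t$ vertices,
and put two of its edges in one class if they lie in the same two members.
These classes have fewer than $t$ edges, and we have used one path per
vertex. Let $G_1$ be the union of the other components. We may assume that
$G_1$ is not empty. The letter $n$ still denotes the order of $G$.

In each component of $G_1$, choose a spanning tree and a closed walk that
traverses each tree edge once in each direction. Regard this walk as a
sequence of arcs, and cut it into \emph{routes} of at most $t$ consecutive
arcs. A component with $n'\geq t$ vertices needs
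$\lceil2(n'-1)/t\rceil\leq3n'/t$ routes. Let $D$ be the digraph consisting
of both orientations of every edge of $G_1$ outside the trees. Let $\cP$
consist of a one-vertex path at every vertex of $G_1$, together with one
further one-vertex path at the first vertex of each route. Thus
\begin{equation}\label{eq:size}
 |\cP|\leq|V(G_1)|+3n/t.
\end{equation}

We modify $\cP$ by a sequence of moves in $G_1$. Each move deletes either an
arc of $D$ or the current first arc of a route. A route is \emph{live} while
it has an arc. At any moment, let $L$ be the number of live routes, let
$c(x)$ be the number of live routes whose current first arc leaves $x$, and
put
\[
 s(x)=c(x)+\deg_D^+(x)-\deg_D^-(x).
\]
Note that $\sum_xs(x)=L$. We maintain the following properties, all of which
hold initially.
\begin{enumerate}
\item[(a)] If $k$ orientations of an edge remain in $D$ or in the routes,
then the edge lies in exactly $2-k$ members of $\cP$.
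\item[(b)] Every vertex $x$ has $s(x)\geq0$ and carries at least $2+s(x)$
ends.
\item[(c)] If $\deg_D^+(x)>0$, then some remaining arc of a route leaves
$x$.
\end{enumerate}

Suppose that more than $n/t$ arcs remain in the routes, so that $L>n/t^2$.
Declare $s(x)$ of the ends at each vertex $x$ to be spare. For a spare end
$\alpha$ at $x$, we define \emph{admissible} moves and their \emph{weights}
as follows.
\begin{itemize}
\item If $\deg_D^+(x)>0$, then $(\alpha,y)$ is admissible for every arc $xy$
of $D$. It has weight $1/\deg_D^+(x)$.
\item If $\deg_D^+(x)=0$, then $c(x)\geq s(x)>0$. Choose one live route
whose first arc $xy$ leaves $x$. The move $(\alpha,y)$ is admissible and has
weight $1$.
\end{itemize}
By (a) and (b), Section~\ref{sec:moves} applies. The admissible moves of
each spare end have total weight $1$, so all admissible moves together have
weight $L$. By Lemma~\ref{lem:potential}, some admissible move $(\alpha,y)$,
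of weight $\omega$ say, satisfies
\begin{equation}\label{eq:step}
 \Phi(\cP^{\alpha,y})\leq\Bigl(1+\frac{2^{19}\omega}{L}\Bigr)\Phi(\cP)
 \leq\exp\Bigl(\frac{2^{19}t^2\omega}{n}\Bigr)\Phi(\cP).
\end{equation}
Replace $\cP$ by $\cP^{\alpha,y}$ and delete the arc $xy$. Property (a) is
preserved by Lemma~\ref{lem:move}(i). The value $s(x)$ falls by one, $s(y)$
rises by zero or one, and the other values do not change. Thus (b) is
preserved by Lemma~\ref{lem:move}(ii). Finally, a route arc leaving $x$ is
deleted only when $\deg_D^+(x)=0$, so (c) is preserved.

Stop when at most $n/t$ arcs remain in the routes. The moves made along
routes have total weight at most $2n$. The moves made along arcs of $D$
leaving $x$ have total weight at most
$\sum_{k=1}^{\deg_G(x)}1/k\leq1+\ln(1+\deg_G(x))$. By concavity, the total
weight of all moves made is at most
\[
 n\bigl(3+\ln(1+d)\bigr)\leq5n\log d.
\]
Initially $\Phi=|E(G_1)|\leq dn$. Hence \eqref{eq:step} shows that the final
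family satisfies
\[
 \Phi(\cP)\leq dn\exp\bigl(5\cdot2^{19}t^2\log d\bigr).
\]
Call an edge \emph{heavy} if it lies in two members that share more than
$\ell$ edges. For $\mu>\ell\geq8$ we have
$\mu\leq2^{\mu/2}\leq2^{-\ell/2}2^\mu$. The number of heavy edges is
therefore at most
\begin{equation}\label{eq:heavy}
 2^{-\ell/2}\Phi(\cP)\leq n/t,
\end{equation}
provided that $C_0$ is large enough.

Let $R$ be the graph formed by the edges of $G_1$ that lie in fewer than two
members. Let $X$ be the set of vertices incident with a remaining route arc,
so that $|X|\leq2n/t$. If $xy$ is a remaining arc of $D$, then $x\in X$
by~(c). Since $\deg_D^-(y)>0$ and $s(y)\geq0$, we have $c(y)>0$ or
$\deg_D^+(y)>0$, and so $y\in X$ as well. By (a), it follows that
$V(R)\subseteq X$.

Add to $\cP$ two copies of the family that Theorem~\ref{thm:linear} gives
for $R$. Also add every heavy edge as a path. By \eqref{eq:size}
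and~\eqref{eq:heavy}, we now have at most
$|V(G_1)|+(3+76+1)n/t$ paths in $G_1$. Every edge lies in at least two of
them, and every vertex carries at least two ends.

The heavy edges and the edges of $R$ are separated from all other edges by
the added paths. Let each of them form a class by itself. Every other edge
of $G_1$ lies in exactly two members $P,Q$ of the family produced by the
moves, and we let its class be $E(P)\cap E(Q)$. This set has at most $\ell$
edges, none of which is heavy or in $R$. Every edge outside it is missed by
$P$ or by $Q$. Together with the paths in the small components, we have the
required $\ell$-system.
\end{proof}

\subsection{Pinned edges}\label{sec:pinned}

We now turn to Theorem~\ref{thm:exact}. An edge $f$ of a graph $H$ is
\emph{pinned} by a vertex $v$ if $v$ is not an endpoint of $f$ and every
cycle through $f$ contains $v$. Equivalently, $f$ is a bridge of $H-v$. If
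$H$ is $2$-connected, then $f$ is unpinned if and only if $H-f$ is
$2$-connected.

Suppose that $f=xy$ is pinned by $v$. Let $U$ be the vertex set of the
component of $H-v-f$ containing $x$, and put
\[
 H_1=H[U\cup\{v\}],\qquad H_2=H-U.
\]
These graphs have only $v$ in common, and their edge sets partition
$E(H)\setminus\{f\}$. To \emph{split $H$ at $f$} is to replace it by the
disjoint union $H'$ of $H_1$ and $H_2$, which has one vertex more than $H$.
The next lemma shows that the path spent on this vertex can be recovered.
The idea of keeping two ends at every vertex during an induction for strong
separation is taken from~\cite{FHKMP}.

\begin{lemma}\label{lem:split}
Every pinned edge of $H$ other than $f$ is pinned in $H'$. If $H'$ has an
$\ell$-system with $N$ members, where $\ell\geq1$, then $H$ has an
$\ell$-system with $N-1$ members, whose classes are those of $H'$ together
with $\{f\}$.
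\end{lemma}

\begin{proof}
Let $g\in E(H_i)$ be pinned by $w$ in $H$. If $w\in V(H_i)$, then the copy
of $w$ in $H_i$ pins $g$ in $H'$. Otherwise $g$ is a bridge of $H'$, and any
vertex outside $g$ pins it.

In $H_1$, choose a member $P_1$ with an end at $v$. At most one end of $P_1$
is at $x$, so another member $Q_1$ has an end at $x$. In the same way,
choose distinct members $P_2,Q_2$ in $H_2$ with ends at $v$ and $y$,
respectively. Replace $P_1$ and $P_2$ by the single path $P_1\cup P_2$ of
$H$, and extend both $Q_1$ and $Q_2$ by $f$. The extensions are paths, since
$y\notin V(H_1)$ and $x\notin V(H_2)$. Each of $x$ and $y$ loses one end and
gains one, and $v$ keeps at least two ends. Every edge lies in at least two
members.

Separation between two edges of the same $H_i$ is unaffected. Let
$e\in E(H_1)$. A member through $e$ other than $P_1$ separates $e$ from all
edges of $H_2$. A member through $e$ other than $Q_1$ separates $e$ from
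$f$. The extension of $Q_2$ separates $f$ from $e$. The same argument
applies to the edges of $H_2$.
\end{proof}

Unpinned edges will be separated by paths that avoid many of them at once.
For this we need to delete many of them without losing $2$-connectivity. A
closely related analysis, with an algorithmic aim, was carried out by Gutin,
Ramanujan, Reidl, and Wahlstr\"om~\cite{GRRW}.

\begin{lemma}\label{lem:delete}
Let $G$ be a $2$-connected graph of maximum degree $\Delta$, and let $F$ be
a set of $N$ unpinned edges. There is a set $F_0\subseteq F$ with
$|F_0|\geq\frac15\sqrt{N/\Delta}$ such that $G-F_0$ is $2$-connected.
\end{lemma}

\begin{proof}
Let $F_0\subseteq F$ be a largest set for which $H=G-F_0$ is $2$-connected,
and put $r=|F_0|$. We may assume that $N>r$, and then $r\geq1$.

Every $f\in F\setminus F_0$ is pinned in $H$ by some vertex $v_f$. The graph
$H-v_f-f$ has two components. Since $G-v_f-f$ is connected, an edge of $F_0$
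joins them. Hence one edge $ab\in F_0$ does so for at least $(N-r)/r$
choices of $f$. Take two internally disjoint paths $P,P'$ from $a$ to $b$ in
$H$. For each of these choices, one path contains $f$ and avoids $v_f$,
while the other contains $v_f$. We may therefore assume that $P$ contains
such edges $f_1,\ldots,f_k$, in this order from $a$, where
\begin{equation}\label{eq:k-lower}
 k\geq\frac{N-r}{2r}.
\end{equation}
Let $Z$ be the cycle $P'+ab$. It contains every $v_{f_i}$ and no $f_i$.

For $1\leq i<k$, let $W_i$ be the component of
$H-V(Z)-\{f_1,\ldots,f_k\}$ that contains the part of $P$ between $f_i$ and
$f_{i+1}$. For every $j$, the two parts of $P-f_j$ lie in different
components of $H-v_{f_j}-f_j$. It follows that the $W_i$ are distinct, and
that $f_i$ and $f_{i+1}$ are the only edges $f_j$ with an endpoint in $W_i$.

Call $W_i$ \emph{clean} if it contains no endpoint of an edge of $F_0$. All
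but at most $2r$ of the $W_i$ are clean. If $W_i$ is clean, then every edge
of $G$ leaving $W_i$, other than $f_i$ and $f_{i+1}$, ends on $Z$. There is
at least one such edge, since otherwise $f_{i+1}$ would be a bridge of
$G-f_i$.

Form $\lfloor(k-1)/(2\Delta+2)\rfloor$ disjoint groups, each consisting of
$2\Delta+2$ consecutive components $W_i$. For each group
$W_{j-\Delta-1},\ldots,W_{j+\Delta}$ in which all components are clean, put
its middle edge $f_j$ into a set $F_1$. We show that $G-F_1$ is
$2$-connected.

Let $f_j\in F_1$, and let $x$ be its endpoint in $W_{j-1}$. Since $G-f_j$ is
$2$-connected, it has two paths from $x$ to $Z$ that share only $x$ and meet
$Z$ only in their last vertices. One of them avoids $f_{j-1}$, and so stays
in $W_{j-1}$ until it ends at some $z\in V(Z)$. Suppose that the other uses
$f_{j-1}$. As $z$ has at most $\Delta-2$ neighbors outside $Z$, one of
$W_{j-\Delta-1},\ldots,W_{j-2}$ is joined to $V(Z)\setminus\{z\}$ by an edge
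that is not any $f_i$. We may thus reroute the second path, after
$f_{j-1}$, through these components and the edges $f_i$ between them to a
vertex of $Z$ other than $z$. In either case both paths avoid $F_1$.
Therefore $x$ lies in the block of $G-F_1$ that contains $Z$. By symmetry,
so does the other endpoint of $f_j$.

This block remains connected after the deletion of any vertex $w$. Every
edge of $F_1$ in $G-w$ can therefore be replaced by a path in $G-F_1-w$.
Since $G-w$ is connected, so is $G-F_1-w$. Hence $G-F_1$ is $2$-connected.

The choice of $F_0$ now gives
$\lfloor(k-1)/(2\Delta+2)\rfloor-2r\leq|F_1|\leq r$. Thus
$k\leq(3r+1)(2\Delta+2)\leq12r\Delta$. By~\eqref{eq:k-lower}, we conclude
that $N\leq r+2rk\leq25\Delta r^2$.
\end{proof}

\subsection{Paths through many cycles}\label{sec:beads}

A \emph{bead} is a subgraph that is either a cycle or a single edge. Bondy
and Entringer~\cite{BE} showed that $2$-connected graphs of bounded degree
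have cycles of at least logarithmic length. We need a statement of the same
kind for paths through prescribed beads.

\begin{lemma}\label{lem:beads}
Let $G$ be a $2$-connected graph of maximum degree at most $M$. Among any
$N\geq1$ vertex-disjoint beads of $G$, each with at most $M$ vertices, there
are at least $\log N/(14\log M)$ whose edges can all be covered by two paths
of $G$. If the beads are single edges, one path suffices.
\end{lemma}

\begin{proof}
A \emph{string} consists of distinct beads $C_1,\ldots,C_k$ from the given
collection and vertex-disjoint \emph{connecting paths}
$Q_1,\ldots,Q_{k-1}$, where $Q_i$ joins $C_i$ to $C_{i+1}$ and has no
internal vertex in $C_1\cup\cdots\cup C_k$. Each intermediate bead is
entered and left at distinct vertices. Choose an entry vertex in $C_1$ and
an exit vertex in $C_k$ so that this also holds for the first and last
beads. A cycle is the union of two paths between its entry and its exit.
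Hence the beads of a string are covered by two paths, and by one path if
they are edges. It remains to find a long string.

\medskip
\noindent\textbf{Claim.}
\emph{Let $A$ and $B$ be disjoint vertex sets inducing connected subgraphs,
and let $a\in A$. Let $\cD$ be a set of at least $M^{7(k-1)}$ of the given
beads, each meeting both $A$ and $B$. Then there is a string
$C_1,\ldots,C_k$ of beads of $\cD$ whose connecting paths lie in $A\cup B$.
Moreover, there is a path $Q_0$ in $G[A]$ from $a$ to $C_1$ that avoids the
connecting paths and meets $C_1\cup\cdots\cup C_k$ only in its last vertex.}

\begin{proof}[Proof of the Claim]
We use induction on $k$. Mark one vertex of $A$ in each bead of $\cD$. Let
$T$ be a minimal tree in $G[A]$ containing $a$ and all marked vertices, and
root it at $a$. Walk down from the root, always choosing a child whose
subtree has the fewest marks, until a bead of $\cD$ is met for the first
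time. Let $Q_0$ be this path and $C_1$ this bead. If $k=1$, we are done.

Suppose that $k\geq2$. Let $z$ be the first vertex of $Q_0$ that has at
least two children or is the last vertex of $Q_0$. Consider the subtrees
rooted at those children of $z$ that are not on $Q_0$. There are at most $M$
of them, they avoid $Q_0$, and they contain at least half of the marks. In
particular, they contain at least $|\cD|/2-1\geq|\cD|/4$ marks of beads
other than $C_1$. Deleting $V(C_1)$ breaks them into at most
$M+M^2\leq2M^2$ trees. Also, $G[B]-V(C_1)$ has at most $M^2$ components,
each with a neighbor in $B\cap V(C_1)$.

We can therefore choose one of these trees and one of these components, with
vertex sets $A'$ and $B'$, so that at least
$|\cD|/(8M^4)\geq M^{7(k-2)}$ beads of $\cD\setminus\{C_1\}$ meet both. Let
$bb'$ be an edge with $b\in B\cap V(C_1)$ and $b'\in B'$. Apply the
induction hypothesis to these beads, with $B',A',b'$ in place of $A,B,a$. It
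gives a string $C_2,\ldots,C_k$ and a path from $b'$ to $C_2$. Add $bb'$ to
this path to obtain $Q_1$. Since $A'$ and $B'$ avoid $Q_0\cup C_1$, and
since $b\notin A$, all the required conditions hold.
\end{proof}

As $G$ is $2$-connected, it has an $st$-numbering~\cite{LEC}. This is an
ordering of $V(G)$ in which every vertex except the first has an earlier
neighbor and every vertex except the last has a later neighbor. Direct all
edges forwards. Let $C^-$ and $C^+$ be the first and last vertices of a bead
$C$. Write $C\prec C'$ if there is a directed path from $C^+$ to $(C')^-$.
This relation is acyclic. Any sequence $C_1\prec\cdots\prec C_k$ forms a
string with the corresponding directed paths, so we are done if there is one
with $k\geq\sqrt N$.

Otherwise, label each bead by the length of a longest such sequence ending
in it. Some set $\cD$ of at least $\sqrt N$ beads receives a single label,
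and no two of these beads are related. Let $B$ be the set of vertices
reachable by a directed path, possibly trivial, from some $C^+$ with
$C\in\cD$. Put $A=V(G)\setminus B$. Every $C\in\cD$ has $C^-\in A$ and
$C^+\in B$. Each vertex of $B$ has a directed path inside $B$ to the last
vertex of $G$. Each vertex of $A$ is reached from the first vertex of $G$ by
a directed path, which must avoid $B$. Thus $G[A]$ and $G[B]$ are connected,
and the Claim gives a string of
\[
 1+\left\lfloor\frac{\log\sqrt N}{7\log M}\right\rfloor
 \geq\frac{\log N}{14\log M}
\]
beads.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

We need one more known result.

\begin{theorem}[Conlon, Fox, and Sudakov \cite{CFS}]\label{thm:cfs}
For $d\geq4$, the edges of every $n$-vertex graph of average degree at most
$d$ can be partitioned into $O(n\log\log d)$ cycles and single edges.
\end{theorem}

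\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Note that $\Delta\geq d\geq2$. Put
\[
 \theta=\frac{\log d\,\log\Delta}{\log n},\qquad
 t=\lceil\theta^{-1/4}\rceil,\qquad
 \ell=C_0t^2\log d,\qquad
 M=\lceil\ell\rceil\Delta,\qquad
 K=\frac{\log n}{140\log M}.
\]
It suffices to find a strongly separating family of $n+O(n/t)$ paths. By
Theorem~\ref{thm:linear}, we may assume that $\theta$ is smaller than a
suitable absolute constant. Since $\theta\geq1/\log n$, the number $n$ is
then large and $\ell=O(\log^2n)$. Also $\Delta\leq n^\theta$, so
$M\leq n^{1/100}$. We have $\log M=O(t\log\Delta)$, and hence
\begin{equation}\label{eq:ratio}
 \ell/K=O(t^3\theta)=O(1/t).
\end{equation}
By Lemma~\ref{lem:beads}, among any $n^{1/10}$ vertex-disjoint beads of
order at most $M$ in a $2$-connected subgraph of $G$, at least $K$ can be
covered by two paths of that subgraph.

Fix a $2$-connected spanning subgraph $S$ of $G$ with at most $2n$ edges.
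One is obtained from an ear decomposition by omitting the ears that are
single edges. Every pinned edge of $G$ belongs to $S$, so the number $p$ of
pinned edges is at most $2n$. Split at these edges one after another, as
Lemma~\ref{lem:split} allows. The resulting graph has $n+p$ vertices and
average degree at most $d$. Apply Lemma~\ref{lem:system} to it, and undo the
splits using Lemma~\ref{lem:split}. We obtain an $\ell$-system $\cP_0$ of
$G$ in which every pinned edge forms a class by itself, and
\begin{equation}\label{eq:P0}
 |\cP_0|\leq(n+p)(1+80/t)-p\leq n+240n/t.
\end{equation}
It remains to separate $e$ from $f$ whenever $e$ and $f$ are distinct edges
of one class. We construct a family $\cP_1$ for the pairs with
$f\notin E(S)$, and a family $\cP_2$ for the pairs with $f\in E(S)$.

Label the edges in each class by distinct binary words of length
$\lceil\log\ell\rceil$. For each position and each binary digit, consider
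the set $F$ of all edges whose word has that digit in that position. We
shall cover each of these $2\lceil\log\ell\rceil$ sets $F$ by paths in the
$2$-connected graph $S\cup F$, and let $\cP_1$ consist of all the paths
used. If $e$ and $f$ are distinct edges of one class, then some $F$ contains
$e$ but not $f$. If also $f\notin E(S)$, a path in $S\cup F$ covering $e$
separates $e$ from $f$.

Fix $F$. By Theorem~\ref{thm:cfs}, it can be partitioned into
$O(n\log\log(2d))=O(n\log\ell)$ beads. At most $n\Delta/M\leq n/\ell$ of
them have more than $M$ vertices. Cover each of those by two paths. Every
other bead meets at most $M\Delta\leq M^2$ beads, including itself. As long
as at least $\sqrt n$ beads remain, we can therefore select
$\sqrt n/M^2\geq n^{1/10}$ vertex-disjoint ones, cover at least $K$ of them
by two paths in $S\cup F$, and discard those covered. When fewer than
$\sqrt n$ beads remain, cover each by at most two paths. Summing over $F$
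and using \eqref{eq:ratio} and $\ell\geq t^2$, we obtain
\begin{equation}\label{eq:P1}
 |\cP_1|=O\left(\log\ell\cdot
 \Bigl(\frac n\ell+\frac{n\log\ell}{K}+\sqrt n\Bigr)\right)=O(n/t).
\end{equation}

Now list the ordered pairs $(e,f)$ of distinct edges in one class with
$f\in E(S)$. There are at most $2n\ell$ of them, and every edge occurs in
fewer than $2\ell$. In each pair $f$ is unpinned, because its class has more
than one edge. Suppose that at least $\sqrt n$ pairs remain on the list.
Choose at least $\sqrt n/(4\ell)$ of them so that no edge occurs twice.
Apply Lemma~\ref{lem:delete} to their second entries, and keep the pairs
whose second entry lies in the resulting set $F_0$. The first entries of
these pairs are distinct edges of the $2$-connected graph $G-F_0$. They
contain a matching of size at least
\[
 \frac1{2\Delta}\cdot\frac15
 \left(\frac{\sqrt n}{4\ell\Delta}\right)^{1/2}
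 \geq\frac{n^{1/4}}{20M^{3/2}}\geq n^{1/10}.
\]
By Lemma~\ref{lem:beads}, one path of $G-F_0$ contains at least $K$ edges of
this matching. It separates $e$ from $f$ for at least $K$ listed pairs
$(e,f)$. Put this path in $\cP_2$, remove those pairs from the list, and
repeat. When fewer than $\sqrt n$ pairs remain, add the first entry of each
as a one-edge path. By~\eqref{eq:ratio},
\begin{equation}\label{eq:P2}
 |\cP_2|\leq2n\ell/K+\sqrt n=O(n/t).
\end{equation}

The family $\cP_0\cup\cP_1\cup\cP_2$ separates every edge from every other
edge. By \eqref{eq:P0}, \eqref{eq:P1}, and~\eqref{eq:P2}, it has $n+O(n/t)$
members. This proves~\eqref{eq:exact}.
\end{proof}

\begin{remark}\label{rem:lower}
The coefficient $1$ is optimal in both theorems. For
Theorem~\ref{thm:almost}, we adapt the count used for complete graphs
in~\cite{FKKLN,FMS}. Let $n\geq3$, and suppose that $\cP$ separates $K_n$ up
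to $\ell\leq(n-1)/2$. There is more than one class, so every edge is
covered. Let each edge divide a charge of $2$ equally among the members
containing it. If a member is the only one through some edge, then all its
edges lie in the class of that edge, and it receives at most
$2\ell\leq n-1$. Any other member receives at most $1$ from each of its at
most $n-1$ edges. The total charge is $n(n-1)$, so $|\cP|\geq n$.

For Theorem~\ref{thm:exact}, let $G$ be a cycle. A path containing exactly
one of the two edges at a vertex must end there. Every vertex therefore
carries at least two ends of a strongly separating family, and
$\ssp(G)\geq n$.
\end{remark}

\begin{remark}\label{rem:open}
The bound $\ssp(G)\leq n+o(n)$ for all connected graphs would imply the
exact bound $\ssp(H)\leq2|V(H)|$ for every graph $H$, which was suggested
in~\cite{BBDNS} and is also open. To see this, form $G$ from $k$ disjoint
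copies of $H$ by adding a vertex adjacent to all others. Deleting the new
vertex cuts any path of $G$ into at most two paths, each inside one copy of
$H$. Hence $k\,\ssp(H)\leq2\ssp(G)$, and we let $k$ tend to infinity. Thus
the question for all connected graphs contains an exact problem about every
fixed graph. Theorem~\ref{thm:almost} avoids this problem by allowing small
classes. Theorem~\ref{thm:exact} avoids it because its hypotheses let one
path visit many small subgraphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCMP}
J.~Balogh, B.~Csaba, R.~R. Martin, and A.~Pluh\'ar.
On the path separation number of graphs.
\emph{Discrete Appl. Math.}, 213:26--33, 2016.

\bibitem{BBDNS}
M.~Bonamy, F.~Botler, F.~Dross, T.~Naia, and J.~Skokan.
Separating the edges of a graph by a linear number of paths.
\emph{Adv. Comb.}, 2023. arXiv:2301.08707.

\bibitem{Bondy}
J.~A. Bondy.
Perfect path double covers of graphs.
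\emph{J. Graph Theory}, 14:259--272, 1990.

\bibitem{BE}
J.~A. Bondy and R.~C. Entringer.
Longest cycles in $2$-connected graphs with prescribed maximum degree.
\emph{Canad. J. Math.}, 32:1325--1332, 1980.

\bibitem{CFS}
D.~Conlon, J.~Fox, and B.~Sudakov.
Cycle packing.
\emph{Random Structures Algorithms}, 45:608--626, 2014.

\bibitem{CNY}
D.~W. Cranston, J.~Noyman, and G.~Yu.
Separating path systems of size at most $7.75n$.
arXiv:2610.07488.

\bibitem{FKKLN}
V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter, and
B.~Narayanan.
Separating path systems.
\emph{J. Comb.}, 5:335--354, 2014.

\bibitem{FHKMP}
C.~G. Fernandes, C.~Hoppen, G.~Kontogeorgiou, G.~O. Mota, and D.~Peng.
Separating path systems for cubic graphs and for complete bipartite graphs.
arXiv:2511.12781.

\bibitem{FMS}
C.~G. Fernandes, G.~O. Mota, and N.~Sanhueza-Matamala.
Separating path systems in complete graphs.
\emph{Random Structures Algorithms}, 2025. arXiv:2312.14879.

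\bibitem{GRRW}
G.~Gutin, M.~S. Ramanujan, F.~Reidl, and M.~Wahlstr\"om.
Path-contractions, edge deletions and connectivity preservation.
arXiv:1704.06622.

\bibitem{KS}
G.~Kontogeorgiou and M.~Stein.
Exact upper bounds for the minimum sizes of strong and weak separating path
systems of cliques.
arXiv:2403.08210.

\bibitem{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach,
1967.

\bibitem{Letzter}
S.~Letzter.
Separating path systems of almost linear size.
\emph{Trans. Amer. Math. Soc.}, 2024. arXiv:2211.07732.

\bibitem{Li}
H.~Li.
Perfect path double covers in every simple graph.
\emph{J. Graph Theory}, 14:645--650, 1990.

\bibitem{LXY}
X.-C. Liu, B.~Xu, and X.~Yang.
Strongly separating graph edges with $10n$ paths.
arXiv:2609.08994.

\bibitem{Lovasz}
L.~Lov\'asz.
On covering of graphs.
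In \emph{Theory of Graphs (Tihany, 1966)}, pages 231--236. Academic Press,
1968.

\bibitem{Renyi}
A.~R\'enyi.
On random generating elements of a finite Boolean algebra.
\emph{Acta Sci. Math. (Szeged)}, 22:75--81, 1961.

\end{thebibliography}

\end{document}
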